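# Universal extensions of bosonic linear optics on Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed number of bosons, Oszmaniec and Zimborás determined which unitaries can be reached when passive linear optics is supplemented by a further gate or Hamiltonian. We remove the restriction to a fixed particle number. On any finite or infinite set of particle-number sectors, with at least two modes, a resource that mixes the sectors and obeys a moment condition is either universal or generates a group from one of five explicit families. We also prove the continuous-variable universality asserted by Lloyd and Braunstein, in a stronger form: passive optics, displacements and any one non-Gaussian gate of finite energy approximate every unitary on Fock space. Finally, we show that the energy condition cannot be dropped. There is a non-Gaussian gate which, together with its inverse and all Gaussian gates, prepares a single photon no better than Gaussian gates alone.

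---

A quantum system is fully controllable when the available gates approximate every unitary on its Hilbert space. For bosons the cheapest gates are those of passive linear optics, and one would like to know what must be added to them. Oszmaniec and Zimborás [1] answered this for a fixed number $N\ge2$ of particles. With $d\ge3$ modes every further gate gives universality, while for $d=2$ intermediate groups occur. Their proof uses Dynkin's classification [2], and it needs a finite-dimensional space on which linear optics acts irreducibly. It therefore leaves out every resource that changes the particle number, including displacements, squeezing, parametric conversion and the cubic phase gate.

Here we treat the extension problem on an arbitrary set of sectors, up to the whole Fock space, in both variants considered in [1]:

- (i) the added resource is the evolution $e^{-itX}$ under a Hamiltonian $X$;
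- (ii) the added resource is one fixed gate $V$.

Lloyd and Braunstein [3] argued from formal commutators that Gaussian operations and one polynomial Hamiltonian of higher degree are universal; see also [4]. Arzani, Booth and Chabaud [5] proved universality of the family of all polynomial Hamiltonians, and pointed out that a proof for a single one was missing. Controllability is known for special resources, such as arbitrary number-dependent phases [6], and under spectral or Lie-rank conditions on the controls [7,8]. Recent quantitative work concerns resources that conserve the particle number. Rudolph et al. [9] obtained a Solovay–Kitaev theorem for linear optics with Kerr gates, jointly on all sectors below a cutoff. Wei, Liu and Liu [10] found optimal gate counts for dual-rail qubits.

We prove three theorems. Theorem 1 classifies the extensions of passive optics on two or more sectors, taking the single-sector result of [1] as input. Theorem 2 establishes Lloyd–Braunstein universality without assuming that the resource is polynomial or tunable, and without squeezing. Theorem 3 shows that the unqualified statement "every non-Gaussian gate is universal" is false.

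***Setting—*** The Fock space of $d$ modes is $\mathcal F=\bigoplus_{N\ge0}\mathcal H_N$, where $\mathcal H_N=\mathrm{Sym}^N(\mathbb C^d)$. We write $a_j$ for the annihilation operators, $q_j,p_j$ for the quadratures and $\hat N$ for the total particle number. For $\Lambda\subset\mathbb N_0$ let $\mathcal H_\Lambda=\bigoplus_{N\in\Lambda}\mathcal H_N$, and let $\mathcal D$ be the space of finite linear combinations of Fock states in $\mathcal H_\Lambda$.

Passive linear optics, $\mathrm{LO}$, acts as $U^{\otimes N}$ on $\mathcal H_N$, with one $U\in\mathrm U(d)$ for all $N$. Adding displacements gives the group $\mathrm{DLO}$. Adding squeezing as well gives the group $\mathrm{GO}$ of Gaussian unitaries. All groups include the global phases.

As is usual in infinite dimensions [5], approximation refers to the strong topology: a circuit must reproduce the target on any given finite set of states, to any given accuracy. For a family $\mathcal R$ of gates and self-adjoint Hamiltonians, $\langle K,\mathcal R\rangle$ is the smallest strongly closed group containing $K$, the gates and the Hamiltonian evolutions.

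We use the following conditions, all automatic when $\Lambda$ is finite.

- A Hamiltonian is *regular* if its domain contains $\mathcal D$. This includes every self-adjoint extension of a polynomial in the $a_j,a_j^\dagger$.
- A gate $V$ has *finite energy* if it maps each Fock state to a state with $\langle\hat N\rangle<\infty$.
- A gate $V$ is *regular* if $V$ and $V^\dagger$ map each Fock state to a state with $\langle\hat N^2\rangle<\infty$.

No uniform bound on these moments is required.

A family $\mathcal R$ is *imprimitive* if $\Lambda$ has a partition into at least two nonempty sets whose subspaces are permuted by all gates and evolutions of $\mathcal R$. Such a family is never universal with $\mathrm{LO}$, because it cannot turn a Fock state into a superposition of two of these subspaces. Otherwise $\mathcal R$ is *primitive*.

***Application—*** We first illustrate the results with second-harmonic generation. This interaction annihilates the vacuum, and that turns out to be its only limitation.

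**Example 1.** Let $d\ge2$ and $X=(a_1^\dagger)^2a_2+a_2^\dagger a_1^2$. Passive linear optics and $X$ generate the full unitary group of the orthogonal complement of the vacuum.

No displacement, squeezer or ancilla is needed. The example follows from Theorem 1, as checked in Appendix D.

***Main results—*** We begin with passive optics.

**Theorem 1 (Extensions of passive linear optics on several sectors).** *Let $d\ge2$, let $\Lambda\subset\mathbb N_0$ have at least two elements, and let $\mathcal R$ be a primitive family of regular gates and regular Hamiltonians on $\mathcal H_\Lambda$. Then either*
$$\langle\mathrm{LO},\mathcal R\rangle=\mathrm U(\mathcal H_\Lambda),$$
*or, after conjugation by a gate $e^{i\varphi(\hat N)}$, this group is the one generated by $\mathrm{LO}$ and the Hamiltonians $R+R^\dagger$ in one of the following cases.*

- *(a) $\Lambda=\{0,\dots,M\}$ with $M\ge2$, and $R=a_1^\dagger\sqrt{M-\hat N}$.*
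- *(b) $\Lambda=\{\ell,\ell+1,\dots\}$ and $R=a_1^\dagger\sqrt{\hat N+\kappa}$, where $\kappa>0$ if $\ell=0$, and $\kappa=1-\ell$ if $\ell\ge1$.*
- *(c) $\Lambda=\mathbb N_0$ and $R=a_1^\dagger$.*
- *(d) $\Lambda$ consists of all even or all odd numbers, and $R=(a_1^\dagger)^2$.*
- *(e) $\Lambda=\mathbb N_0$, with both $R=a_1^\dagger$ and $R=(a_1^\dagger)^2$.*

*Each of these groups is a finite-dimensional Lie group different from $\mathrm U(\mathcal H_\Lambda)$.*

For every $\Lambda$ not listed, a regular resource is thus universal if and only if it is primitive. Cases (a) and (b) are Holstein–Primakoff realizations [11] of $\mathfrak{su}(d+1)$ and $\mathfrak{su}(d,1)$. The first is passive optics for $M$ particles with one hidden mode. The second, for integer $\kappa$, is two-mode squeezing with a hidden idler. Cases (c)–(e) are the familiar Gaussian groups [12], with (c) equal to $\mathrm{DLO}$ and (e) equal to $\mathrm{GO}$. The content of the theorem is that there is nothing else.

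In particular, for $d\geq2$ the group (d) becomes universal on its parity subspace when any regular gate outside it is added. This is the bosonic counterpart of the theorem on active fermionic optics in [1], and here no intermediate group occurs. For completeness, a remark in Appendix B settles the one single-sector case left open in [1].

**Example 2.** Let $d\ge2$, $\beta\le\frac12$, and $X_\beta=a_1^\dagger(\hat N+1)^\beta+\mathrm{h.c.}$ Then $\langle\mathrm{LO},X_\beta\rangle=\mathrm U(\mathcal F)$ if and only if $\beta\notin\{0,\frac12\}$.

When displacements are available, one mode suffices and the hypotheses can be weakened.

**Theorem 2 (Extensions of Gaussian optics).** *Let $d\ge1$.*

- *(i) Let $X$ be a regular Hamiltonian on $\mathcal F$ that is not a polynomial of degree at most two in the quadratures. Then the products of elements of $\mathrm{DLO}$ and evolutions $e^{-itX}$ with $t\ge0$ are dense in $\mathrm U(\mathcal F)$.*
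- *(ii) Let $V\notin\mathrm{GO}$ have finite energy. Then $\langle\mathrm{DLO},V\rangle=\mathrm U(\mathcal F)$.*

The resource may act on only some of the modes. In (ii) the circuits may use $V^\dagger$. This is unnecessary if $V$ has a basis of eigenvectors, since $V^\dagger$ is then a limit of positive powers of $V$.

**Example 3.** Together with $\mathrm{DLO}$, the fixed cubic gate $e^{-itq_1^3}$ is universal for every $t\ne0$. The fixed Kerr gate $e^{-it(a_1^\dagger a_1)^2}$ is universal exactly when $t\notin\pi\mathbb Z$.

The finite-dimensional theorems of [1] suggest that the energy condition is only technical. It is not.

**Theorem 3 (A non-Gaussian gate that is not universal).** *Let $d\ge1$ and let $\phi\in\mathcal F$ be any non-Gaussian pure state. There is a unitary $V\notin\mathrm{GO}$ such that*
$$\sup_{U\in\langle\mathrm{GO},V\rangle}|\langle\phi|U|0\rangle|=\max_{g\in\mathrm{GO}}|\langle\phi|g|0\rangle|<1 .$$
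*In particular, $\mathrm{GO}$ is not a maximal closed subgroup of $\mathrm U(\mathcal F)$. Moreover, the gates $V$ with $\langle\mathrm{GO},V\rangle\ne\mathrm U(\mathcal F)$ are strongly dense in $\mathrm U(\mathcal F)$.*

The gate sends part of each state to very high energies, where even a tiny Gaussian operation has a large effect. Amplitude is then lost whenever a circuit tries to accumulate many small steps.

***Discussion—*** Under a moment condition, the bosonic extension problem has a complete answer on every set of sectors mixed by the resource. Without such a condition the answer changes, which has no analogue for the compact groups of [1].

Several questions remain. We give no gate counts, and efficient compilation is impossible in general without energy constraints [9]. We do not know the weakest moment of $\hat N$ that forces universality. Theorem 3 concerns unitary circuits on the given $d$ modes, and we have not determined whether ancillary modes or measurements remove the obstruction. The corresponding problem for fermions on several sectors is not treated here.

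# Appendices

Appendix A attaches a Lie algebra to a closed set of gates. Appendix B describes the groups (a)–(e), and Appendix C contains the auxiliary results. The examples are checked in Appendix D and the theorems are proved in Appendix E.

| Symbol or term | Meaning |
|---|---|
| $P_N$, $P_S$ | projections onto $\mathcal H_N$ and $\mathcal H_S$ |
| $\Pi_m$ | projection onto at most $m$ particles |
| $E_{ij}$ | $a_i^\dagger a_j$ |
| $\mathfrak s\cong\mathfrak{sl}(d)$ | the operators $\sum h_{ij}E_{ij}$ with $\operatorname{tr}h=0$ |
| $x^{\overline k}$, $x^{\underline k}$ | $x(x+1)\cdots(x+k-1)$ and $x(x-1)\cdots(x-k+1)$ |
| degree $k$ | maps each $\mathcal H_N$ into $\mathcal H_{N+k}$ |
| $A_k$ | the degree-$k$ part $\sum_NP_{N+k}AP_N$ of $A$ |
| banded | $A_k\ne0$ for only finitely many $k$ |
| linear growth | banded, with $\Vert AP_N\Vert\le C(N+1)$ |

## Appendix A: The Lie algebra of a closed set of gates

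The construction adapts product formulas [13], averaging over the free evolution [7,8], and recurrence [14].

Let $G$ be a strongly closed subsemigroup of $\mathrm U(\mathcal H_\Lambda)$ containing $\mathrm{LO}$. Let $T$ be the set of linear maps $A:\mathcal D\to\mathcal H_\Lambda$ for which there are $g_n\in G$ with
$$n(g_n-1)\psi\to iA\psi\qquad\text{for all }\psi\in\mathcal D. \tag{A1}$$
Such an $A$ is symmetric, and $g_n\to1$ strongly. Let $\mathfrak g$ be the complex span of the banded elements of $T$, and let $\mathfrak g_k$ consist of its elements of degree $k$.

**Lemma 1 (Properties of $\mathfrak g$).**

1. *If $Z$ is self-adjoint, $\mathcal D\subset\operatorname{Dom}Z$, and $e^{itZ}\in G$ for $t\ge0$, then $Z_k\in\mathfrak g$ for all $k$.*
2. *$\mathfrak g=\bigoplus_k\mathfrak g_k$ is a Lie algebra containing $1$ and the $E_{ij}$. It is stable under adjoints and conjugation by $\mathrm{LO}$. Each $\mathfrak g_k$ is closed under entrywise limits.*
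3. *A Hermitian operator $A$ of linear growth is essentially self-adjoint on $\mathcal D$, and its closure is defined on $\operatorname{Dom}\hat N$. If $A\in\mathfrak g$, then $e^{itA}\in G$ for all real $t$.*

*Proof.* Products $g_ng_n'$ and the sequences $g_{\lceil n/s\rceil}$ with $s>0$ show that $T$ is a convex cone. It is stable under conjugation by $\mathrm{LO}$. Since $\mathcal D$ has a countable basis, a diagonal argument shows that $T$ is closed under pointwise limits on $\mathcal D$. It contains $Z|_{\mathcal D}$ for every $Z$ as in part 1.

*Exponentials.* Let $A\in T$ be banded. Telescoping and (A1) give, uniformly for bounded $t\ge0$,
$$g_n^{\lfloor nt\rfloor}\psi=\psi+i\int_0^tg_n^{\lfloor ns\rfloor}A\psi\,ds+o(1).$$
Since $A\mathcal D\subset\mathcal D$, this can be iterated:
$$\limsup_{n\to\infty}\Big\|g_n^{\lfloor nt\rfloor}\psi-\sum_{j<p}\frac{(itA)^j}{j!}\psi\Big\|\le\frac{t^p\|A^p\psi\|}{p!}. \tag{A2}$$
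Any operator of linear growth and bandwidth $b$ satisfies $\|A\psi\|\le C'\|(\hat N+1)\psi\|$. Hence
$$\|A^p\Pi_m\|\le C'^p\prod_{j<p}(m+1+jb).$$
Its exponential series therefore converges absolutely on $\mathcal D$ for $t$ in an interval independent of the vector. The same holds for every operator of degree zero.

By Nelson's analytic vector theorem [15], Hermitian operators of either kind are essentially self-adjoint, and the series sums to $e^{itA}\psi$. If such an $A$ lies in $T$, (A2) gives $e^{itA}\in G$ for small $t\geq0$, and so for all $t\ge0$.

*Components and signs.* Let $A\in T$ be arbitrary. Average $e^{i\theta\hat N}Ae^{-i\theta\hat N}$ over $\theta$ with the nonnegative weights $1$ and $1+\cos(k\theta+\chi)$. This gives
$$A_0\in T,\qquad A_0+\tfrac12(e^{-i\chi}A_k+e^{i\chi}A_k^\dagger)\in T .$$
The operator $A_0$ has a basis of eigenvectors, so $e^{itA_0}\to1$ along some sequence $t\to\infty$. Thus $e^{-itA_0}\in G$ for $t\geq0$, and $-A_0\in T$. It follows that $T$ contains all Hermitian combinations of $A_k$ and $A_k^\dagger$. So $A_k\in\mathfrak g$, and the Hermitian elements of $\mathfrak g$ are exactly the banded elements of $T$. This proves all claims except closure under commutators.

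*Commutators.* Let $A,A'\in T$ be banded. Apply (A2) with $p=3$ to the first $\lfloor1/t\rfloor$ Fock states. We obtain $u_A(t)\in G$ such that, for each fixed $\psi\in\mathcal D$,
$$u_A(t)\psi=(1+itA-\tfrac12t^2A^2)\psi+O(t^3)\qquad(t\downarrow0).$$
The factors are unitary and $A,A'$ preserve $\mathcal D$, so these expansions can be multiplied:
$$u_Au_{A'}u_{-A}u_{-A'}\psi=\psi-t^2[A,A']\psi+O(t^3).$$
Taking $t=n^{-1/2}$ gives $i[A,A']\in T$. ∎

## Appendix B: The relevant Lie groups

We use two results on a single sector, from [2] and from Theorems 1 and 2 of [1] and their proofs.

**(F1)** Let $d\ge2$ and $N\ge1$. A Lie algebra strictly between $\mathfrak{su}(d)$ and $\mathfrak{su}(\mathcal H_N)$ exists only if $d=2$. It is then $\mathfrak{so}(N+1)$ for even $N$, $\mathfrak{usp}(N+1)$ for odd $N$, or the algebra of $\mathrm G_2$ for $N=6$. These algebras annihilate $\Psi=\sum_x(-1)^x|x,N-x\rangle\otimes|N-x,x\rangle$.

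**(F2)** For $d\ge3$ and $N\ge2$, $\mathrm{LO}$ is a maximal closed subgroup of $\mathrm U(\mathcal H_N)$.

For each case of Theorem 1, let $K$ be the listed group. Let $\mathfrak k$ be the complex span of $1$, the $E_{ij}$, the $\mathrm{LO}$-conjugates of the operators $R$, and their adjoints.

In cases (a)–(c) put $R_j=a_j^\dagger\sqrt{w(\hat N)}$, where $w$ is affine with slope $\lambda=-1,1,0$ respectively. Then
$$[R_i,R_j]=0,\qquad[R_i^\dagger,R_j]=w(\hat N)\delta_{ij}+\lambda E_{ji}.$$
So $\mathfrak k$ is a Lie algebra. Up to scalars, its real form is $\mathfrak{su}(d+1)$ in (a) and $\mathfrak{su}(d,1)$ in (b). In (d) it is $\mathfrak{sp}(2d,\mathbb R)$. In (e), $\mathfrak k$ consists of all polynomials of degree at most two. All elements of these algebras have linear growth.

Up to a phase, a Gaussian unitary $g$ is an affine symplectic map $x\mapsto Sx+\xi$ of $\mathbb R^{2d}$. The standard overlap formula reads
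$$|\langle0|g|0\rangle|^2=\det\big(\tfrac12(1+SS^T)\big)^{-1/2}\exp\big(-\xi^T(1+SS^T)^{-1}\xi\big). \tag{B1}$$
This is never zero, and it tends to zero as $(S,\xi)\to\infty$. Coherent states span a dense subspace, so all matrix elements of $g$ tend to zero.

**Lemma 2 (The exceptional groups).** *$K$ is a connected Lie group with complexified Lie algebra $\mathfrak k$, and $K\ne\mathrm U(\mathcal H_\Lambda)$. Every unitary that normalizes $K$ belongs to $K$.*

*Proof.* In case (a), $K$ is passive optics for $M$ particles in $d+1\ge3$ modes. It is not normal in the unitary group, so (F2) gives the claim.

In the other cases, $\mathfrak k$ has a Hermitian basis whose sum of squares has degree zero and is thus essentially self-adjoint. By Nelson's integrability theorem [15], it integrates to an irreducible unitary representation $\pi$ of a connected Lie group.

Modulo phases, the matrix elements of $\pi$ vanish at infinity. For (c)–(e) this follows from (B1). For (b) we use the Howe–Moore theorem [16]: in a unitary representation without invariant vectors of a connected noncompact simple Lie group with finite centre, all matrix elements vanish at infinity. We apply it to the representation $\pi\otimes\bar\pi$ of $\mathrm{PU}(d,1)$.

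A sequence in the image of $\pi$ that converges to a unitary therefore stays in a compact set. So the image is closed and equals $K$. It is a finite-dimensional Lie group, whereas $\mathrm U(\mathcal H_\Lambda)$ is not.

Now let $V$ normalize $K$, so that it acts by an automorphism of $\mathfrak k$. In (c) and (e) it preserves the nilradical, which is spanned by $1$ and the quadratures. Hence $V$ is Gaussian, which settles (e). In (c), $V^\dagger\hat NV$ has no terms $a_i^\dagger a_j^\dagger$. This forces the symplectic matrix of $V$ to be orthogonal, so $V\in\mathrm{DLO}$.

In (b) and (d), the compact part of a Cartan decomposition of the simple real algebra is $\mathfrak{su}(d)\oplus\mathbb R(\hat N+\mathrm{const})$. Cartan decompositions are conjugate under inner automorphisms [17]. After multiplication by an element of $K$, the gate $V$ thus preserves this subalgebra and rescales its central generator. That generator has a half-infinite arithmetic progression as its spectrum, so the factor is $1$ and $V$ commutes with $\hat N$.

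The automorphism induced on $\mathfrak{su}(d)$ is inner. Indeed, outer ones exist only for $d\ge3$, and they turn $\mathcal H_N$, $N\geq1$, into its inequivalent dual. After multiplication by an element of $\mathrm{LO}$, Schur's lemma gives $V=e^{i\varphi(\hat N)}$. Since $VRV^\dagger\in\mathfrak k$, the ratio of consecutive phases along $\Lambda$ is constant. Thus $V\in\mathrm{LO}$. ∎

*Remark.* The case left open in [1] is $d=2$, $\Lambda=\{6\}$, with $V\notin\mathrm{LO}$ and $(V\otimes V)\Psi\propto\Psi$. The Lie algebras of $\mathrm{SU}(2)$, $\mathrm G_2$ and $\mathrm{SO}(7)$ have only inner automorphisms. By (F1) and Schur's lemma, $\langle\mathrm{LO},V\rangle$ is therefore $\mathrm G_2$ or $\mathrm{SO}(7)$, times phases. The space $\wedge^3\mathcal H_6$ has spins $0,2,3,4,6$. Its singlet $\Phi$ must be the invariant three-vector of $\mathrm G_2$, while $\mathrm{SO}(7)$ preserves no line there. So $\mathrm G_2$ occurs exactly when $V^{\otimes3}\Phi\propto\Phi$.

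## Appendix C: Auxiliary results

### Lie algebras containing passive optics

Let $\mathfrak g$ be as in Appendix A. Call distinct $N,M\in\Lambda$ *adjacent* if $P_M\mathfrak gP_N\ne0$, and call the connected components of this graph *blocks*.

A block with at least two elements is *full* if $\mathfrak g$ contains every traceless operator supported on finitely many of its sectors. If $\Lambda$ itself is a full block, Lemma 1(3) gives $G=\mathrm U(\mathcal H_\Lambda)$.

A set $S\subset\Lambda$ is *addressable* if $\mathfrak sP_S\subset\mathfrak g$. In Lemmas 3–5 we assume $d\ge2$, so that the sectors have distinct dimensions.

**Lemma 3 (Addressable sectors).** *Let $S$ be addressable, and let $N\in S$ with $N\ge1$ be adjacent to $M\notin S$. If $M=0$, assume that no two elements of $S$ differ by $N$. Then the block of $N$ is full.*

*Proof.* Put $k=M-N$. Two commuting copies of $\mathfrak{sl}(d)$ act on $\mathfrak g_k$, through $\mathfrak sP_S$ and $\mathfrak s(1-P_S)$. Under their joint action $\operatorname{Hom}(\mathcal H_N,\mathcal H_M)$ is irreducible.

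No other $\operatorname{Hom}(\mathcal H_L,\mathcal H_{L+k})$ contains this module. By the hypotheses, that would require exactly one of $L,L+k$ to lie in $S$. Comparing the dimensions of the two tensor factors then gives $\{L,L+k\}=\{N,M\}$, that is, $L=N$.

Complete reducibility on each finite set of sectors, together with the closedness of $\mathfrak g_k$, now gives $\operatorname{Hom}(\mathcal H_N,\mathcal H_M)\subset\mathfrak g$. With its adjoint, this space generates $\mathfrak{sl}(\mathcal H_N\oplus\mathcal H_M)$.

Suppose next that $\mathfrak{sl}(\mathcal H_F)\subset\mathfrak g$ for a finite set $F$ with $|F|\ge2$, and that $L\notin F$ is adjacent to an element of $F$. Commutators with $\mathfrak{sl}(\mathcal H_F)$ show that $L$ is adjacent to every element of $F$, in particular to some $N'\ge1$. The set $\{N'\}$ is addressable, so the first part gives $\operatorname{Hom}(\mathcal H_{N'},\mathcal H_L)\subset\mathfrak g$. Hence $\mathfrak{sl}(\mathcal H_{F\cup\{L\}})\subset\mathfrak g$, and induction finishes the proof. ∎

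**Lemma 4 (Blocks that are not full).** *Let $B$ be a block with at least two elements that is not full. After conjugation by some $e^{i\varphi(\hat N)}$, the restriction of $\mathfrak g$ to $\mathcal H_B$ is one of the algebras $\mathfrak k$ with $\Lambda=B$, where $M=1$ is allowed in case (a).*

*Proof.* Let $k\ge0$. By Pieri's rule, $\operatorname{Hom}(\mathcal H_N,\mathcal H_{N+k})$ is a sum of pairwise inequivalent irreducible $\mathfrak s$-modules, with highest weight vectors $(a_1^\dagger)^{k+r}a_d^r$ for $0\le r\le N$. The isotypic projections are integrals over $\mathrm{LO}$, so they preserve $\mathfrak g_k$. Thus $\mathfrak g_k$ is generated, as a closed $\mathfrak s$-module, by its elements of the form
$$A=(a_1^\dagger)^{k+r}a_d^r\,c(\hat N).$$
We say that $A$ has type $(k,r)$. Set $c(N)=0$ if $N\notin\Lambda$ or $AP_N=0$, and put $w=|c|^2$.

The operator $[A^\dagger,A]$ is diagonal in the Fock basis. Its eigenvalue on $|x,0,\dots,0,N-x\rangle$ is
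$$F_N(x)=w(N)\,(x+1)^{\overline{k+r}}(N-x)^{\underline r}-w(N-k)\,x^{\underline{k+r}}(N-x+1)^{\overline r}. \tag{C1}$$

*Step 1: if $u(\hat N)E_{1d}\in\mathfrak g$, then $u(N)=u(M)$ for adjacent $N,M\ge1$ in $B$.*

Such functions satisfy $u(\hat N)\mathfrak s\subset\mathfrak g$. Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, they form a unital algebra, and it is closed under pointwise limits. By polynomial interpolation it contains the indicator of each level set of $u$. The level sets are thus addressable, and Lemma 3 gives the claim.

For $A$ of type $(1,0)$, the commutator $[\bar c(\hat N)a_d,\,a_1^\dagger c(\hat N)]$ shows that Step 1 applies to
$$u(N)=w(N)-w(N-1). \tag{C2}$$

*Step 2: $\mathfrak g_0P_N=\mathfrak sP_N+\mathbb CP_N$ for every $N\in B$.*

For $L\ge1$ let $\mathfrak s_L$ be the traceless part of $\mathfrak g_0P_L$. It is simple by (F1). Suppose $\mathfrak s_N\ne\mathfrak sP_N$, and let $S=\{L:\mathfrak s_L\cong\mathfrak s_N\}$. By (F1), either $S=\{N\}$, or $d=2$ and $S=\{3,4\}$, with $\mathfrak s_3=\mathfrak{sp}(4)\cong\mathfrak{so}(5)=\mathfrak s_4$.

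The set $S$ is addressable. To see this, restrict $\mathfrak g_0$ to finitely many sectors. The result is closed under adjoints and hence reductive. On each $\mathcal H_L$ with $L\geq1$ exactly one simple ideal acts nontrivially, and that ideal is isomorphic to $\mathfrak s_L$. The component of $Y\in\mathfrak s$ in the ideals isomorphic to $\mathfrak s_N$ is therefore $YP_S$. Closedness gives $YP_S\in\mathfrak g$.

Lemma 3 now leaves only $B=S=\{3,4\}$. In that case take $A$ of type $(1,r)$ with $w(3)=1$. We have $w(2)=w(4)=0$. If $r=0$, then (C2) equals $1$ at $N=3$ and $-1$ at $N=4$, contrary to Step 1. For $r=1,2,3$, the values $F_3(0),\dots,F_3(3)$ are
$$(6,12,12,0),\qquad(36,48,0,0),\qquad(144,0,0,0).$$
But $\mathfrak{sp}(4)$ annihilates $\Psi$, which requires $F_3(0)+F_3(3)=F_3(1)+F_3(2)$. This contradiction proves Step 2.

In particular, $F_N$ is affine on $\{0,\dots,N\}$ for every $N\in B$.

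*Step 3: for $k\ge1$, only the types $(1,0)$ and $(2,0)$ are nonzero on $B$.*

Let $r\ge1$, $N\in B$ and $w(N-k)>0$. Then $N\ge k+r\ge2$, and (C1) gives
$$F_N(N)<0\le F_N(0)\le\frac{(k+r+1)(N-r)}N\,F_N(0)=F_N(1).$$
No affine function behaves in this way.

Let $r=0$, $k\ge2$, and $N\in B$ with $N\ge k$. Then $F_N$ is a polynomial of degree at most $k$ that is affine on at least $k+1$ points, so it is affine identically. The coefficient of $x^k$ gives $w(N)=w(N-k)$. The coefficient of $x^{k-1}$ is then $k^2w(N)$, which forces $w=0$ on $B$ if $k\ge3$.

For $k=1,2$ let $C_k$ be the space of functions $c$ of type $(k,0)$, restricted to $B$ and extended by zero. We have also shown that $|e|$ is $2$-periodic on $\mathbb N_0$ for each $e\in C_2$.

*Step 4: the spaces $C_1$ and $C_2$.*

Suppose $C_2=0$. Then $B$ is an interval from $\ell$ to $M\le\infty$. For $0\ne c\in C_1$, the difference (C2) is constant on $B\setminus\{0\}$. Moreover $w(\ell-1)=0$ if $\ell\ge1$, and $w(M)=0$ if $M<\infty$. These two conditions cannot both hold. The remaining possibilities are:

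- $\ell=0$, $M<\infty$ and $w\propto M-N$;
- $\ell\ge1$, $M=\infty$ and $w\propto N-\ell+1$;
- $\ell=0$, $M=\infty$ and $w=\mu+\lambda N$ with $\mu,\lambda\ge0$.

In each case there is a point at which no nonzero $c$ vanishes, namely $0$, $\ell$ and $1$ respectively. So $\dim C_1=1$. In the last case $\mu>0$, since $0$ is adjacent to $1$. Conjugation by a suitable $e^{i\varphi(\hat N)}$ makes $c\ge0$. We obtain the raising operators of (a), (b) or (c).

Suppose $C_1=0$. Then $B$ is a parity class, and each $e\in C_2$ has constant modulus on $B$. So $\dim C_2=1$, and a conjugation gives the raising operators of (d).

Suppose finally that $0\ne c\in C_1$ and $0\ne e\in C_2$. The commutators of $(a_1^\dagger)^2e(\hat N)$ with $a_1^\dagger c(\hat N)$ and with $\bar c(\hat N)a_d$ have types $(3,0)$ and $(1,1)$. They vanish by Step 3, so for all $N\ge0$
$$e(N+1)c(N)=e(N)c(N+2),\qquad e(N)\bar c(N)=e(N+1)\bar c(N+2). \tag{C3}$$
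Taking moduli and adding gives $|c(N+2)|=|c(N)|$. It follows that $|e|$ is constant, so $B=\mathbb N_0$.

Choose $N\ge1$ with $c(N)\ne0$. The values of (C2) at $N$ and $N+1$ are equal by Step 1 and opposite by periodicity. So $|c|$ is constant too, and both spaces are one-dimensional. After a conjugation $c=1$, and (C3) makes $e$ constant. These are the raising operators of (e).

*Step 5: degree zero.*

By Step 2, only the types $(0,0)$ and $(0,1)$ are nonzero on $B$. The set $B\setminus\{0\}$ is connected in every case, so by Step 1 the type $(0,1)$ contributes exactly $\mathfrak s$.

Let $f(\hat N)\in\mathfrak g$. Taking the commutator with it multiplies $c\in C_k$ by $f(N+k)-f(N)$. Since $\dim C_k\le1$, the function $f$ is affine on $B$. Hence $\mathfrak g_0$ restricts to the span of $1$ and the $E_{ij}$. ∎

**Lemma 5 (Resources permute the blocks).** *Let $G$ be a group. A regular Hamiltonian whose evolution lies in $G$ preserves every block subspace. A regular gate in $G$ permutes the block subspaces.*

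*Proof.* Let $Z$ be such a Hamiltonian. By Lemma 1(1) it has no matrix elements between different blocks.

If $B$ is not full, then $B$ is a single sector or is described by Lemma 4. In both cases $Z$ preserves $\mathcal D\cap\mathcal H_B$ and is essentially self-adjoint there. So $\mathcal H_B$ reduces $Z$.

If $B$ is full, let $Y$ be Hermitian, traceless and supported on finitely many sectors of $B$. The bounded operator $e^{itZ}Ye^{-itZ}$ generates a subgroup of $G$, so it commutes with $P_B$ by Lemma 1(1). Thus the projection $e^{-itZ}P_Be^{itZ}$ commutes with every such $Y$, and it acts on $\mathcal H_B$ as $0$ or $1$. By continuity in $t$ it acts as $1$. This proves the first claim.

Let $\mathfrak h$ be the set of Hermitian elements of $\mathfrak g$ with linear growth. Every adjacency is realized by an element of $\mathfrak h$. This is clear in a full block. Otherwise take $A\in\mathfrak g_k$, $k\geq1$, realizing it, and subtract the part of $A$ on the full blocks, which lies in $\mathfrak g$ by closedness. The remainder lives on the blocks of Lemma 4. There are at most two of these, so it has linear growth.

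A projection commuting with $e^{itY}$ for all $Y\in\mathfrak h$ commutes with $\mathrm{LO}$, and so equals some $P_S$. By the preceding paragraph, $S$ is a union of blocks.

Let $V\in G$ be regular and $Y\in\mathfrak h$. By Lemma 1(3), $V^\dagger YV$ is a regular Hamiltonian whose evolution lies in $G$. The first claim shows that $VP_BV^\dagger$ commutes with $e^{itY}$. Hence $VP_BV^\dagger$ is a sum of block projections. The same holds for $V^\dagger P_BV$, so $V$ permutes the block subspaces. ∎

**Lemma 6 (Algebras containing displacements).** *Let $d\ge1$, $\Lambda=\mathbb N_0$ and $\mathrm{DLO}\subset G$. Either $G=\mathrm U(\mathcal F)$, or $\mathfrak g$ consists of polynomials of degree at most two in the quadratures.*

*Proof.* There is a single block, and we may assume that it is not full. For $d\ge2$, the space $C_1$ of Lemma 4 contains the constant function. So we are in case (c) or (e), and no conjugation is needed.

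Let $d=1$ and write $\Delta f(n)=f(n+1)-f(n)$. Call $n,n'$ equivalent if $\Delta f(n)=\Delta f(n')$ for all $f(\hat N)\in\mathfrak g_0$. The functions $c$ with $a^\dagger c(\hat N)\in\mathfrak g$ form a closed space. It contains $1$ and is stable under multiplication by each $\Delta f$. It therefore contains the indicator $s$ of every equivalence class.

Commuting $a^\dagger s(\hat N)$ with its adjoint shows that $f(n)=(n+1)s(n)-ns(n-1)$ gives an element of $\mathfrak g_0$. Consequently
$$\Delta f(n)=(n+2)s(n+1)-2(n+1)s(n)+ns(n-1)$$
is constant on the class. It equals $-2n-2$ at an isolated point of the class. On a longer run of consecutive integers it equals $-n$ at the left end, $0$ in the interior and $-n-2$ at the right end. So each class is a single point or all of $\mathbb N_0$.

If the classes are points, then $\mathfrak g$ contains every $|n+1\rangle\langle n|$ and the block is full. Hence there is one class, and $\mathfrak g_0=\operatorname{span}\{1,\hat N\}$.

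For $k\ge1$ we have
$$[a,(a^\dagger)^kc(\hat N)]=(a^\dagger)^{k-1}\big((\hat N+k)c(\hat N)-\hat Nc(\hat N-1)\big).$$
So $(\operatorname{ad}a)^k$ is injective on operators of degree $k$. It maps the span of $(a^\dagger)^k$ and $(a^\dagger)^k\hat N$ onto $\mathfrak g_0$. Each nonzero $A\in\mathfrak g_k$ is therefore $(a^\dagger)^kc(\hat N)$, where $c$ is a polynomial of degree $j\le1$.

Now $[A^\dagger,A]=W(\hat N)-W(\hat N-k)$ with $W(n)=|c(n)|^2(n+1)^{\overline k}$. This is a polynomial in $\hat N$ of degree $k+2j-1$, and it must be affine. So $j=0$ and $k\le2$. ∎

### Encodings at high energy

The next three lemmas concern $\mathcal F$ with any $d\ge1$. An *encoding of level $m$* is an operator $J$ with range in $\mathcal D$ such that $J^\dagger J=\Pi_m$ and $\Pi_mJ=0$. We need encodings on which each Gaussian gate acts almost as a scalar, as in the Knill–Laflamme conditions [18], and we must control the phase of that scalar.

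**Lemma 7 (One scale).** *For all $m$ and $\eta>0$ there is an encoding $J$ of level $m$ with the following property. For every $g\in\mathrm{GO}$ we have $\|\Pi_mgJ\|\le\eta$, and either $\|J^\dagger gJ\|\le\eta$ or $\|(g-\zeta)\Pi_m\|\le\eta$ for some phase $\zeta$.*

*Proof.* Fix a large integer $n$, and let $\mathbb B_r\subset\mathbb R^{2d}$ be the ball of radius $r$. We make the following choices in order.

- By (B1), choose $C$ such that $\|\Pi_mg\Pi_m\|\le n^{-2}$ unless $\|S\|,|\xi|\le C$. Call $g$ *moderate* if $\|S\|,|\xi|\le C$.
- By continuity, choose $\rho>0$ such that $\|S-1\|,|\xi|\le\rho$ implies the second alternative of the lemma.
- Choose symplectic matrices $s_1,\dots,s_n$ with $s_i\mathbb B_{2C}\cap s_j\mathbb B_{2C}\subset\mathbb B_\rho$ for $i\ne j$. It suffices to squeeze all modes strongly, at $n$ distinct angles in $[0,\pi)$.
- Choose unit vectors $e_1,\dots,e_n$, any $2d$ of which are linearly independent.

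For large $Q$ put $x_i=Q^ie_i$, and let $h_i$ be a Gaussian unitary acting as $x\mapsto s_ix+x_i$. Implied constants below are independent of $Q$ and $g$.

Call $(i,j)$ a *hit* of $g$ if $h_i^{-1}gh_j$ is moderate. A hit implies
$$\|S^{\pm1}\|=O(1),\qquad Sx_j+\xi-x_i\in s_i\mathbb B_C. \tag{C4}$$
Two distinct hits give $S(x_j-x_{j'})=x_i-x_{i'}+O(1)$. For large $Q$, comparing lengths shows that $i\ne i'$, $j\ne j'$ and $\max(i,i')=\max(j,j')$. Among any three hits, one containing the largest index must therefore be diagonal. So there are at most two off-diagonal hits.

Suppose there are $2d+2$ diagonal hits, with indices $i_0<\dots<i_{2d+1}$. For $l\ge2$ we have $(S-1)(x_{i_l}-x_{i_0})=O(1)$. The $2d$ vectors
$$Q^{-i_l}(x_{i_l}-x_{i_0})=e_{i_l}+O(1/Q)$$
form a basis with bounded inverse, so $\|S-1\|=O(Q^{-i_2})$. Thus $(S-1)x_i=O(1/Q)$ for $i=i_0,i_1$, and (C4) gives $\xi\in s_{i_0}\mathbb B_{2C}\cap s_{i_1}\mathbb B_{2C}$. For large $Q$ the second alternative follows. If that alternative fails, $g$ therefore has at most $2d+3$ hits.

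Put $J_0=n^{-1/2}\sum_ih_i\Pi_m$. For large $Q$ we obtain three bounds.

- If the second alternative fails, $\|J_0^\dagger gJ_0\|\le(2d+4)/n$.
- The identity has no off-diagonal hits, so $\|J_0^\dagger J_0-\Pi_m\|\le1/n$.
- If $gh_j$ is moderate, then $\|S^{-1}\|=O(1)$ and $Sx_j+\xi=O(1)$. This holds for at most one $j$, so $\|\Pi_mgJ_0\|\le2n^{-1/2}$ for every $g$.

Let $J$ be the partial isometry in the polar decomposition of $(\Pi_{m'}-\Pi_m)J_0$, with $m'$ large. It is an encoding of level $m$, and $\|J-J_0\|$ is at most an absolute constant times $n^{-1/2}$. Taking $n$ large at the start proves the lemma. ∎

**Lemma 8 (Many scales).** *For all $M$ and $\delta>0$ there is an encoding $J$ of level $M$ with the following property. For every $g\in\mathrm{GO}$ we have $\|\Pi_MgJ\|\le\delta$, and either $\|J^\dagger gJ\|\le\delta$, or there are a phase $\zeta$ and $\alpha\in[0,1]$ with*
$$\|(g-\zeta)\Pi_M\|\le\delta,\qquad\|J^\dagger gJ-\alpha\zeta\Pi_M\|\le\delta .$$

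*Proof.* Take $n\ge2/\delta$, $\eta=n^{-2}$ and $m_1=M$. For $k=1,\dots,n$, let $J_k'$ be given by Lemma 7 at level $m_k$, and choose $m_{k+1}>m_k$ with $\Pi_{m_{k+1}}J_k'=J_k'$. Put
$$J_k=J_k'\Pi_M,\qquad J=n^{-1/2}\sum_kJ_k .$$
The ranges of the $J_k$ are orthogonal, so $J$ is an encoding. Lemma 7, applied to $g$ and $g^{-1}$, gives $\|\Pi_MgJ\|\le\sqrt n\,\eta$ and $\|J_k^\dagger gJ_l\|\le\eta$ for $k\ne l$.

If also $\|J_k^\dagger gJ_k\|\le\eta$ for all $k$, then $\|J^\dagger gJ\|\le n\eta\le\delta$. Otherwise let $p$ be the largest index at which this fails. Then $\|(g-\zeta)\Pi_{m_p}\|\le\eta$ for some $\zeta$, so $\|J_k^\dagger gJ_k-\zeta\Pi_M\|\le\eta$ for all $k<p$. With $\alpha=(p-1)/n$ we get
$$\|J^\dagger gJ-\alpha\zeta\Pi_M\|\le n\eta+1/n\le\delta .\qquad∎$$

Fix a unit vector $\phi$ and a number $\gamma\in(0,1)$. Call a contraction $v$ *safe* if $|\langle\phi|W|0\rangle|\le\gamma$ for every finite product $W$ of Gaussian unitaries, $v$ and $v^\dagger$. The next lemma is a version of the dilation of a contraction [19] that preserves safety.

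**Lemma 9 (Safe dilation).** *Let $v=\Pi_mv\Pi_m$ be safe, with $\|v\|<1$, and let $0<\varepsilon<1$. There is a safe $v'$, supported on finitely many sectors, such that $\|v'\|<1$ and*
$$\Pi_mv'\Pi_m=(1-\varepsilon)v,\qquad\|v'\psi\|\ge(1-\varepsilon)^2\|\psi\|\quad\text{whenever }\psi=\Pi_m\psi .$$

*Proof.* Choose $p_0$ with $(1-\varepsilon)^{p_0}\le\gamma$, and put $\delta=\varepsilon\gamma/(2p_0)$. Choose $M>m$ such that
$$1-m/M\ge\max(\|v\|^2,1-\varepsilon),\qquad\|(1-\Pi_M)\phi\|\le\delta .$$
Let $f=\max(1-\hat N/M,0)$. Then $v^\dagger v\le f\le1$. Also, $f$ is the average of the Gaussian unitaries $e^{i\theta\hat N}$ against the Fejér kernel, which is a probability density.

With $J$ from Lemma 8, define
$$b=(f-v^\dagger v)^{1/2},\qquad u=v+Jb,\qquad v'=(1-\varepsilon)u .$$
Then $u=u\Pi_M$ and $u^\dagger u=f$. This gives every claim except safety.

Let $W=g_0y_1g_1\cdots y_pg_p$, with $g_i\in\mathrm{GO}$ and letters $y_i\in\{u,u^\dagger\}$. We must show that $(1-\varepsilon)^p|\langle\phi|W|0\rangle|\le\gamma$. For $p=0$ this holds because $v$ is safe, and for $p\ge p_0$ it holds because $\|W\|\le1$. For the remaining $p$ we replace the letters by other contractions.

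First consider a letter $u$ whose left neighbouring letter is not $u^\dagger$. To its left, beyond one Gaussian, stands $\langle\phi|$ or a contraction $y$ with $y=y\Pi_M$. Since $\|\Pi_MgJ\|\le\delta$, replacing this $u$ by $v$ changes the amplitude by at most $2\delta$. In the same way, a letter $u^\dagger$ whose right neighbouring letter is not $u$ can be replaced by $v^\dagger$ at cost at most $\delta$.

The letters not yet replaced form disjoint pairs $u^\dagger gu$. Each pair is within $2\delta$ of
$$v^\dagger gv+bJ^\dagger gJb .$$
By Lemma 8, it is thus within $4\delta$ either of $v^\dagger gv$ or of
$$\zeta(v^\dagger v+\alpha b^2)=\zeta\big((1-\alpha)v^\dagger v+\alpha f\big).$$
Both operators are averages of products of Gaussian unitaries, $v$ and $v^\dagger$.

After all replacements the amplitude has modulus at most $\gamma$, since $v$ is safe. The total error is at most $2p\delta\le\varepsilon\gamma$. Hence
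$$(1-\varepsilon)^p|\langle\phi|W|0\rangle|\le(1-\varepsilon)(1+\varepsilon)\gamma\le\gamma .\qquad∎$$

## Appendix D: Computations for the examples

**Example 1.** The operator $X$ conserves $n_1+2n_2$ and $n_3,\dots,n_d$, whose joint eigenspaces are finite-dimensional. So it is essentially self-adjoint on $\mathcal D$. It annihilates the vacuum and couples $|0,N,0,\dots\rangle$ to $|2,N-1,0,\dots\rangle$ for all $N\ge1$. Hence it is regular and primitive on $\Lambda=\{1,2,\dots\}$.

Only case (b) has this $\Lambda$. Its operators of degree one never lower an occupation number, even after conjugation by $e^{i\varphi(\hat N)}$. The operator $(a_1^\dagger)^2a_2$ does, so Theorem 1 gives universality.

**Example 2.** The operator $X_\beta$ has linear growth and couples all consecutive sectors. It is therefore regular and primitive. In cases (b), (c) and (e), the function $w(N)=(N+1)^{2\beta}$ would have to be affine. This happens only for $\beta=0$, which is case (c), and for $\beta=\frac12$, which is case (b) with $\kappa=1$.

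**Example 3.** Both gates preserve the Schwartz space, so they have finite energy. The cubic gate sends $p_1$ to $p_1-3tq_1^2$, so it is non-Gaussian for $t\ne0$. A Gaussian gate diagonal in the Fock basis is a product of phase shifters and a global phase. The Kerr gate is therefore Gaussian exactly when $e^{-itn^2}$ is a geometric sequence, that is, when $e^{-2it}=1$. Theorem 2(ii) gives both claims.

## Appendix E: Proofs of the theorems

**Proof of Theorem 1.** Let $G=\langle\mathrm{LO},\mathcal R\rangle$. By Lemma 5 and primitivity, $\Lambda$ is a single block. If it is full, then $G=\mathrm U(\mathcal H_\Lambda)$.

Otherwise Lemma 4 gives $\mathfrak g=\mathfrak k$ after a conjugation, and this conjugation preserves regularity. The value $M=1$ in (a) is excluded, because $\mathfrak k$ would then be the whole matrix algebra. Lemma 1(3) gives $K\subset G$.

Let $Z$ be any regular Hamiltonian whose evolution lies in $G$. By Lemma 1(1), $Z$ agrees on $\mathcal D$ with an element of $\mathfrak k$. That element is essentially self-adjoint, so $e^{itZ}\in K$.

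This applies to the Hamiltonians of $\mathcal R$. It also applies to $V^\dagger YV$ and $VYV^\dagger$, for every gate $V\in\mathcal R$ and every Hermitian $Y\in\mathfrak k$. Thus $V$ normalizes $K$, and $V\in K$ by Lemma 2. Hence $G=K$. The last assertion of the theorem is part of Lemma 2. ∎

**Proof of Theorem 2.** Let $G$ be the closed semigroup generated in (i), or the closed group generated in (ii). Suppose $G\ne\mathrm U(\mathcal F)$. By Lemmas 1 and 6, every regular Hamiltonian $Z$ with $e^{itZ}\in G$ for $t\ge0$ is then a polynomial of degree at most two in the quadratures. Taking $Z=-X$ proves (i).

For (ii), finite energy means $V\mathcal D\subset\operatorname{Dom}\hat N^{1/2}$, and this space lies in the domain of each quadrature. So $q_j'=V^\dagger q_jV$ and $p_j'=V^\dagger p_jV$ are regular. They are therefore polynomials of degree at most two, and in particular they preserve $\mathcal D$.

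It follows that $V^\dagger(q_j^2+p_j^2)V$ is regular and equals $q_j'^2+p_j'^2$ on $\mathcal D$. Its evolution lies in $G$, so it too has degree at most two. The quartic part of its symbol is the sum of the squares of the real quadratic parts of $q_j'$ and $p_j'$. Both must vanish. Thus $V$ transforms the quadratures affinely and is Gaussian, a contradiction. ∎

**Proof of Theorem 3.** Let $\gamma=\sup_{g\in\mathrm{GO}}|\langle\phi|g|0\rangle|$. This is positive, because coherent states span a dense subspace. It is attained, because the matrix elements vanish at infinity. Since $\phi$ is non-Gaussian, $\gamma<1$.

Choose a summable sequence $\varepsilon_k\in(0,1)$, and start from the safe operator $v_0=0$ with $m_0=0$. Given $v_k=\Pi_{m_k}v_k\Pi_{m_k}$, apply Lemma 9 with parameters $m_k,\varepsilon_k$. For even $k$ apply it to $v_k$. For odd $k$ apply it to $v_k^\dagger$ and take the adjoint of the result. This defines a safe $v_{k+1}$ of norm less than one. Choose $m_{k+1}>m_k$ large enough to contain its support.

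For $l>k$ we have $\Pi_{m_k}v_l\Pi_{m_k}=\prod_{k\le j<l}(1-\varepsilon_j)\,v_k$. So the $v_l$ converge weakly to a contraction $V$ with
$$\Pi_{m_k}V\Pi_{m_k}=\lambda_kv_k,\qquad\lambda_k=\prod_{j\ge k}(1-\varepsilon_j)\to1. \tag{E1}$$
For $\psi\in\mathcal D$ and large even $k$,
$$\|V\psi\|\ge\lambda_{k+1}\|v_{k+1}\psi\|\ge\lambda_{k+1}(1-\varepsilon_k)^2\|\psi\| .$$
Hence $V$ is an isometry. Odd $k$ give the same for $V^\dagger$, so $V$ is unitary.

Contractions that converge weakly to a unitary converge strongly, and so do their adjoints. Each fixed product of Gaussian unitaries, $V$ and $V^\dagger$ is thus the strong limit of the same product formed with $v_k$. Therefore $V$ is safe, and the bound $\gamma$ extends to the closure $\langle\mathrm{GO},V\rangle$. By (E1) we have $\langle0|V|0\rangle=0$, so $V$ is non-Gaussian by (B1).

For the density statement, let $U$ be any unitary. Replace $\gamma$ by a larger number below $1$, and start from $v_0=\gamma\,\Pi_{m_0}U\Pi_{m_0}$. This operator is safe because its norm is at most $\gamma$. The construction gives a safe, hence non-universal, gate $V$ with
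$$\Pi_{m_0}V\Pi_{m_0}=\lambda_0\gamma\,\Pi_{m_0}U\Pi_{m_0}.$$
As $m_0\to\infty$ and $\lambda_0,\gamma\to1$, these gates converge to $U$ weakly, and therefore strongly. ∎
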